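\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\universal}{universal}
\DeclareMathOperator{\average}{average}

\title{Universally Optimal Convex Hulls\\ beyond Multilinear Tests and beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
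\maketitle

\begin{abstract}
A convex hull algorithm is universally optimal if, for every point set $P$, its running time on the worst ordering of $P$ is within a constant factor of that of any competitor, even one designed for $P$.

Afshani, Barbay and Chan [JACM'17] achieve this in two and three dimensions against decision trees whose tests are multilinear and read a constant number of points. Van der Hoog, Rotenberg and Rutschmann [ESA'25] allow arbitrary tests. Their theorem is planar, and it requires the competitor to output a witness triangle for every internal point.

We remove the witnesses without returning to multilinearity. In two and three dimensions, we give a single real RAM algorithm that is universally optimal against algebraic decision trees of every fixed degree and arity. A new algorithm is necessary: quadratic tests can beat Kirkpatrick--McQueen--Seidel by a factor $\Theta(\log n)$, and every algorithm of bounded degree and arity loses this factor to some higher degree. We also extend the theorem with witnesses and arbitrary tests to three dimensions. Both results hold against randomised competitors that receive $P$ in random order. They hold in every fixed dimension $d$ if the hull has at most $n^{\gamma}$ vertices, for some $\gamma=\gamma(d)>0$. Our algorithms use randomisation only for $d=3$.
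\end{abstract}

\section{Introduction}

The convex hull of $n$ points in two or three dimensions can be constructed in $O(n\log n)$ time, and some inputs need that much. Many inputs are easier. Output-sensitive algorithms take $O(n\log k)$ time when the hull has $k$ vertices~\cite{KS,Chan}, and even this is too pessimistic when most points can be discarded in large groups.

Afshani, Barbay and Chan~\cite{ABC} propose to measure an algorithm on each point set separately. Write $\bI_P$ for the $n!$ arrays that store $P$, and $\rho(A,I)$ for the (expected) running time of $A$ on the array $I$. Put
\[
\universal(A,P):=\max_{I\in\bI_P}\rho(A,I),\qquad
\average(A,P):=\frac1{n!}\sum_{I\in\bI_P}\rho(A,I).
\]
The aim is one algorithm whose universal running time matches that of every competitor on every $P$. A competitor must be correct on all inputs, but it may have $P$ built into it.

Some restriction on competitors is unavoidable, since $O(k\log n)$ arbitrary yes/no questions identify the hull. Two restrictions have been studied. Afshani, Barbay and Chan allow only \emph{multilinear} tests on a constant number of points, and leave tests of higher degree open. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR} allow any test, but demand a \emph{witness} for each internal point, namely a triangle of input points that contains it. Under either restriction, the planar algorithm of Kirkpatrick, McQueen and Seidel~\cite{KS} is universally optimal. Neither covers a competitor that discards a point because it lies in a disc, or above a parabola.

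\paragraph{Contribution.}
We show that such competitors are strictly stronger, and that they can nevertheless all be matched.
\begin{itemize}
\item For $d\in\{2,3\}$, one algorithm is universally optimal against algebraic decision trees of every fixed degree and arity. No witnesses are required (Theorem~\ref{thm:main}).
\item With witnesses and arbitrary tests, universal optimality is attainable for $d=3$ as well as $d=2$ (Theorem~\ref{thm:witness}).
\item On some planar point sets, quadratic tests take $O(n)$ time while every algorithm that outputs witnesses takes $\Omega(n\log n)$. Every fixed degree is beaten in the same way by a higher one (Theorem~\ref{thm:separation}).
\end{itemize}
The first two results compare our worst ordering with the competitor's average ordering, and they extend to $d\ge4$ for hulls with few vertices. Both lower bounds come from one short counting lemma that does not depend on the dimension.

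\section{Preliminaries}

The dimension $d\ge2$ is fixed and logarithms are binary. As in~\cite{ABC,HRR}, inputs are in general position: $P\subset\R^d$ has $n>d$ points, any $d+1$ of which are affinely independent. We write $\CH(P)$ for the convex hull, $\ch(P)$ for its vertex set, and $k=|\ch(P)|$. The other points of $P$ are \emph{internal}.

\paragraph{The output.}
A \emph{hull list} of $I\in\bI_P$ lists the facets of $\CH(P)$, each as a set of $d$ indices into $I$. In the plane it is equivalent to the cyclic list of vertices. A \emph{witness list} gives, for each internal point $I[i]$, the indices of $d+1$ points whose simplex has $I[i]$ in its interior.

\paragraph{Decision trees.}
A decision tree applies tests with at most three outcomes to an array of length $n$, and stores an output in each leaf. It is \emph{correct} if the output of each leaf is right for every array in general position that reaches it. We charge one unit per test, plus $n$ for reading the input. A deterministic competitor is a correct tree for each $n$. A randomised competitor is a distribution over deterministic ones.

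\begin{definition}
The class $\cW$ consists of the competitors that use arbitrary tests and output a hull list and a witness list.

The class $\cA(D,c)$ consists of the competitors that output a hull list, and whose tests take the sign of a real polynomial in the coordinates of at most $c$ entries of the array, of degree at most $D$ in each entry. We call $D$ the \emph{degree} and $c$ the \emph{arity}.
\end{definition}

Our own algorithms run on a real RAM with $+,-,\times,\div$ and comparisons, and are charged for every step.

\paragraph{Universal optimality.}
We use the stronger, random-order form of the definition in~\cite{ABC}. An algorithm $A$ is \emph{universally optimal against} a class $\cC$ if there is a constant $C$, depending only on $d$ and $\cC$, such that
\[
\universal(A,P)\le C\cdot\average(A',P)\qquad\text{for all $P$ and all $A'\in\cC$.}
\]

\paragraph{Prior work.}
Afshani, Barbay and Chan~\cite{ABC} give universally optimal algorithms against $\cA(1,c)$ for $d\in\{2,3\}$. Their lower bound is an adversary argument. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR} count the arrays that can share a witness list. They conclude that, for $d=2$, the algorithm of~\cite{KS} matches the universal running time of every deterministic member of $\cW$. Eppstein, Goodrich, Illickan and To~\cite{EGIT} give algorithms that also profit from presorted input, and matching planar lower bounds appear in~\cite{HRR2}, again with witnesses. We do not consider presortedness. We prove the following.

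\begin{theorem}\label{thm:main}
For $d\in\{2,3\}$ there is a convex hull algorithm that is universally optimal against $\cA(D,c)$ for all $D$ and $c$ simultaneously. For $d\ge4$ the same holds on all point sets with $k\le n^\gamma$, where $\gamma>0$ depends only on $d$.
\end{theorem}

\begin{theorem}\label{thm:witness}
For $d\in\{2,3\}$ there is an algorithm that outputs a hull list and a witness list and is universally optimal against $\cW$. For $d\ge4$ the same holds on all point sets with $k\le n^\gamma$.
\end{theorem}

Both algorithms are deterministic for $d\ne3$. For $d=3$ they are randomised and always correct.

\begin{theorem}\label{thm:separation}
Let $d=2$, and let $\cC$ be $\cW$ or some $\cA(D,c)$. There are an integer $q$, a competitor $A\in\cA(q,3)$ and $n$-point sets $P_n$ such that
\[
\universal(A,P_n)=O(n),\qquad\text{while}\qquad \average(A',P_n)=\Omega(n\log n)\ \text{ for all } A'\in\cC.
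\]
For $\cC=\cW$ and for $\cC=\cA(1,c)$ one can take $q=2$.
\end{theorem}

Thus the optimality of~\cite{KS} fails once both the witnesses of~\cite{HRR} and the multilinearity of~\cite{ABC} are dropped. Moreover, no member of any $\cA(D,c)$ can serve as the algorithm of Theorem~\ref{thm:main}.

\paragraph{Cells and entropy.}
Let $M=M(D)=\binom{D+d}{d}-1$, and let $\varphi:\R^d\to\R^M$ list the nonconstant monomials of degree at most $D$. Polynomials of degree at most $D$ in $x$ are exactly the affine functions of $\varphi(x)$. This is the usual linearisation from range searching~\cite{AM}.

\begin{definition}
A \emph{$D$-cell} is a subset of $\R^d$ obtained by prescribing the signs ($-$, $0$ or $+$) of at most $M(D)+1$ polynomials of degree at most $D$. A subset of $\R^d$ is \emph{safe} if it is contained in $\CH(P)\setminus\ch(P)$. A set $G\subseteq P$ is \emph{$D$-admissible} if $|G|\le1$ or $G$ lies in a safe $D$-cell. We define
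\[
\Ent_D(P):=\min_{\Pi}\sum_{G\in\Pi}|G|\log\frac n{|G|},
\]
where $\Pi$ ranges over the partitions of $P$ into $D$-admissible sets.
\end{definition}

Up to normalisation, this is the structural entropy of~\cite{ABC} with curved cells in place of simplices. Hull vertices form singleton parts, so $\Ent_D(P)\ge k\log n$. A relatively open $j$-simplex in $\R^M$ is given by $M-j$ equations and $j+1$ strict inequalities, so its preimage under $\varphi$ is a $D$-cell.

\begin{fact}[{\cite[Section 9.1]{BCR}}]\label{fact:strata}
For every $D$ there are $D'$ and $a$ such that each $D$-cell is a union of at most $a$ \emph{pieces}, each of which is a $D'$-cell and a connected real-analytic submanifold of $\R^d$.
\end{fact}

The pieces are the sign cells of a stratifying family that extends the given polynomials. That family is built by linear coordinate changes, derivatives and subresultants, so its size and degrees are bounded in terms of $d$ and $D$. A $1$-cell is convex and relatively open, so for $D=1$ we take $D'=a=1$. We fix a numbered list of pieces for every $D$-cell.

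\section{Deriving a universal lower bound}\label{sec:lower}

Fix $P$. As in~\cite{HRR}, we bound the number of arrays in $\bI_P$ that reach one leaf. We use only one feature of a witness: a few other entries of the array confine an entry to an admissible set.

\begin{definition}
A \emph{scheme} of degree $D$ and width $b$ specifies, for each $i\in[n]$, a set $N_i\subseteq[n]\setminus\{i\}$ with $|N_i|\le b$, and a map $G_i$ from $P^{N_i}$ to the $D$-admissible subsets of $P$. An array $I$ \emph{obeys} the scheme if $I[i]\in G_i(I|_{N_i})$ for all $i$.
\end{definition}

The dependencies in a scheme may be cyclic. We break the cycles by revealing the entries in random order, a device used by Paturi, Pudl\'ak and Zane~\cite{PPZ} and by Radhakrishnan~\cite{Rad}. The weights come from the greedy algorithm for minimum entropy set cover~\cite{HK,CFJ}.

\begin{lemma}\label{lem:count}
At most $(2n)^n\cdot2^{-\Ent_D(P)/(2b+2)}$ arrays in $\bI_P$ obey a given scheme of degree $D$ and width $b$.
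\end{lemma}

\begin{proof}
Partition $P$ by repeatedly removing a largest admissible subset of the remaining points. Let $g(p)$ be the size of the part containing $p$, and put $\lambda(p)=\sqrt{n/g(p)}\ge1$. Then
\begin{equation}\label{eq:large}
\sum_{p\in P}\log\lambda(p)\ge\tfrac12\Ent_D(P).
\end{equation}
Let $G$ be admissible, and list its points $p_1,p_2,\dots$ in reverse order of removal. Just before $p_j$ was removed, the admissible set $\{p_1,\dots,p_j\}$ was available. Hence $g(p_j)\ge j$, and
\begin{equation}\label{eq:small}
\sum_{p\in G}\lambda(p)\le\sum_{j=1}^n\sqrt{n/j}\le2n.
\end{equation}

Given a linear order $\pi$ on $[n]$, call $i$ \emph{late} if it comes after all of $N_i$. For $x\in P^n$, repetitions allowed, put
\[
\omega_\pi(x)=\prod_{i\text{ late}}\lambda(x_i)\cdot\mathbf 1\big[x_i\in G_i(x|_{N_i})\big].
\]
The factor of $i$ depends only on $x_i$ and on earlier coordinates. Sum over the coordinates from last to first. A late coordinate contributes at most $2n$ by~\eqref{eq:small}, and any other contributes $n$. Therefore $\sum_x\omega_\pi(x)\le(2n)^n$ for every $\pi$.

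Now let $\pi$ be uniformly random, so that each index is late with probability at least $1/(b+1)$. If $I\in\bI_P$ obeys the scheme, then~\eqref{eq:large} gives $\mathbb E[\log\omega_\pi(I)]\ge\Ent_D(P)/(2b+2)$. By Jensen's inequality, $\mathbb E[\omega_\pi(I)]\ge2^{\Ent_D(P)/(2b+2)}$. Summing over all such $I$ proves the lemma.
\end{proof}

An algebraic decision tree outputs no witnesses, but we can extract schemes from its tests. For $\cC=\cW$ put $D_\cC=1$. For $\cC=\cA(D,c)$ let $D_\cC$ be the degree $D'$ of Fact~\ref{fact:strata}. Constants in the rest of this section depend only on $d$ and $\cC$.

\begin{lemma}\label{lem:leaf}
Consider a leaf at depth $t$ of a deterministic competitor in $\cC$. There are $2^{O(n+t)}$ schemes of degree $D_\cC$ and width $O(1)$ such that every $I\in\bI_P$ that reaches the leaf obeys one of them.
\end{lemma}

\begin{proof}
\emph{Hull vertices.} The hull list of the leaf says which indices hold hull vertices. Once the entries of one listed facet are known, so are those of each adjacent facet, since every ridge lies in exactly two facets. The adjacency graph of the facets is connected, so there are at most $n^d$ ways to fill these indices. We enumerate them. For each such index we take $N_i=\emptyset$ and let $G_i$ be the corresponding singleton.

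\emph{Internal points, $\cC=\cW$.} Let $N_i$ be the $d+1$ indices of the witness of $i$. Let $G_i$ return the points of $P$ in the interior of the convex hull of those entries. This interior is empty or a safe $1$-cell, which settles this case.

\emph{Internal points, $\cC=\cA(D,c)$.} Fix an open box in $\R^M$ that contains $\varphi(P)$. Let $t_i$ be the number of tests on the path to the leaf that read entry $i$, so $\sum_it_i\le ct$. Suppose that $I$ reaches the leaf and that $p=I[i]$ is internal. If we keep all other entries fixed and replace $p$ by a variable point $y$, these $t_i$ tests become affine functions of $\varphi(y)$. Add the $2M$ affine functions that define the box. Let $X\subset\R^M$ be the set on which all $t_i+2M$ functions have the same signs as at $\varphi(p)$. Whenever $\varphi(y)\in X$, the modified array reaches the same leaf.

The closure $\overline X$ is a polytope. By Carath\'eodory's theorem, $\varphi(p)$ lies in a relatively open simplex $\sigma$ spanned by at most $M+1$ vertices of $\overline X$. We have $\sigma\subseteq X$. Indeed, each of our functions that vanishes at $\varphi(p)$ vanishes on $\overline X$. Each of the others has weakly constant sign on $\overline\sigma$ and is nonzero at $\varphi(p)$, so it is nonzero throughout $\sigma$. Let $Y$ be a piece of the $D$-cell $\varphi^{-1}(\sigma)$ that contains $p$.

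We claim that $Y$ is safe. Let $Z$ be the union of the hyperplanes spanned by $P\setminus\{p\}$. For $y\in Y\setminus Z$ the modified array is in general position, so the hull list of the leaf is right for it. That list does not mention $i$, and hence $y\in\CH(P)$. Since $p\notin Z$, the equation of each hyperplane of $Z$ is a nonzero analytic function on the connected manifold $Y$. So $Y\setminus Z$ is dense in $Y$, and $Y\subseteq\CH(P)$. Suppose that $Y$ contained a hull vertex $w$. Since $w\ne p$, the manifold $Y$ would have positive dimension, and its tangent space at $w$ would lie in the tangent cone of $\CH(P)$ at $w$. This cone contains no line, which proves the claim.

Each vertex of $\sigma$ is the unique common zero of $M$ of the $t_i+2M$ functions. The \emph{label} of $i$ records, for each vertex, which tests and box sides these are, and it records the number of the piece $Y$. Repeating a vertex if necessary, there are at most
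\[
a\,(t_i+2M)^{M(M+1)}=2^{O(1+t_i)}
\]
possible labels. Given the label, $Y$ is determined by the other entries that the recorded tests read. Let $N_i$ be their indices, so $|N_i|\le cM(M+1)$. On an arbitrary assignment to $N_i$, let $G_i$ attempt this reconstruction of $Y$. It returns $P\cap Y$ if the result is a well-defined safe piece, and $\emptyset$ otherwise. Then $I$ obeys the scheme given by its labels, and there are $n^d\prod_i2^{O(1+t_i)}=2^{O(n+t)}$ schemes in total.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge2$, and let $\cC$ be $\cW$ or some $\cA(D,c)$. For every $P$ and every $A\in\cC$,
\[
\average(A,P)=\Omega\big(n+\Ent_{D_\cC}(P)\big).
\]
\end{theorem}

\begin{proof}
By averaging, we may assume that $A$ is deterministic. Write $E=\Ent_{D_\cC}(P)$. By Lemmas~\ref{lem:count} and~\ref{lem:leaf} and $n!\ge(n/e)^n$, there is a constant $\alpha\ge1$ such that a leaf at depth at most $t$ receives at most a $2^{\alpha(n+t)-E/\alpha}$ fraction of $\bI_P$. There are at most $3^t\le2^{2t}$ such leaves.

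If $E<4\alpha^2n$, the cost of reading the input gives the bound. Otherwise take $t=E/(2\alpha(\alpha+2))$. The fraction of arrays on which $A$ makes at most $t$ tests is then at most $2^{\alpha n-E/(2\alpha)}\le2^{-n}$.
\end{proof}

\section{Analysing a lazy partition tree}\label{sec:upper}

Fix $D$. Unless stated otherwise, constants in this section depend on $d$ and $D$. We assume that $n$ exceeds a suitable constant, and solve smaller inputs by brute force.

\begin{theorem}\label{thm:upper}
For every $D$ there is a convex hull algorithm $A_D$ with
\[
\universal(A_D,P)=O\big(n+\Ent_D(P)\big)
\]
whenever $d\le3$ or $k\le n^\gamma$. Here $\gamma>0$ depends only on $d$.
\end{theorem}

\paragraph{Overview.}
Like the three-dimensional algorithm of~\cite{ABC}, we partition the points and avoid work inside safe regions. There, a region is a polytope and can be checked at its corners. Our regions are curved, and one of them may touch every facet of the unknown hull. We therefore never decide whether a given region is safe. We take a halfspace that might support the hull, and refine the region that protrudes furthest from it. This region is always unsafe. Refining only what obstructs the answer is a principle from computing with imprecise points~\cite{BHKR}.

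\subsection{The tree and its cost}

A hyperplane \emph{crosses} a set if it meets the set but does not contain it.

\begin{fact}[Matou\v sek~\cite{Mat}]\label{fact:partition}
Let $2\le s<N$. Any $N$ points in $\R^M$ can be partitioned into classes of size at least $s$ and less than $2s$, each enclosed in a relatively open simplex, such that every hyperplane crosses $O((N/s)^{1-1/M})$ of the simplices. The simplices may be unbounded or lower-dimensional. If $N/s=O(1)$, the construction takes $O(N)$ deterministic time.
\end{fact}

\begin{lemma}\label{lem:split}
There is a constant $r\ge d$ with the following property. In linear time, any set $Q\subset\R^d$ of at least $2r$ points can be split into classes of size between $|Q|/r$ and $|Q|/2$. Each class is enclosed in a compact \emph{region} given by $O(1)$ polynomial constraints of degree at most $D$. For every $D$-cell $\Delta$, the classes whose region meets $\Delta$ but is not contained in $\Delta$ have total size at most $|Q|/2$.
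\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:partition} to $\varphi(Q)$ with $s=\lceil|Q|/r\rceil$. Classes then have size at most $3|Q|/r$. In each simplex, tighten every strict inequality to the strongest weak inequality that its class satisfies, and intersect with the bounding box of the class. The region is the preimage of this compact polytope under $\varphi$. It is compact because the coordinates are among the monomials.

If a region meets $\Delta$ but is not contained in it, then one of the $M+1$ polynomials of $\Delta$ takes two different signs on the region. The corresponding hyperplane crosses the simplex. Such classes have total size $O(r^{1-1/M})\cdot3|Q|/r$, which is at most $|Q|/2$ for large $r$.
\end{proof}

Let $\varepsilon>0$ be a small constant, chosen below. The \emph{partition tree} has a root with point set $P$ and region $\R^d$. A node $v$ with point set $Q_v$ is a leaf if $|Q_v|\le n^{1-\varepsilon}$, and we call leaves \emph{buckets}. Otherwise its children are the classes that Lemma~\ref{lem:split} produces from $Q_v$. The tree is determined by the input array. Every bucket has more than $n^{1-\varepsilon}/r$ points, so there are at most $m:=2rn^\varepsilon$ nodes. Every bucket has depth between $\varepsilon\log n/\log r$ and $\log n$.

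A $D$-cell $\Delta$ \emph{cuts} a node $v$ if each region on the path from the root to $v$ meets $\Delta$ and is not contained in $\Delta$. Lemma~\ref{lem:split} and induction give the following.

\begin{observation}\label{obs:cut}
The nodes at depth $\ell$ that a given $D$-cell cuts hold at most $n/2^\ell$ points in total.
\end{observation}

We now sum level by level, as in~\cite{ABC}.

\begin{lemma}\label{lem:cost}
Let $U$ be the set of nodes $v$ such that no region on the path from the root to $v$ is safe, and let $n_U$ be the number of points in buckets of $U$. Then both $\sum_{v\in U}|Q_v|$ and $n_U\log n$ are $O(n+\Ent_D(P))$.
\end{lemma}

\begin{proof}
Take a partition that attains $\Ent_D(P)$. A singleton part contributes at most $1+\log n$ to the sum. Any other part $G$ lies in a safe $D$-cell $\Delta$, and $\Delta$ cuts every node of $U$ that holds a point of $G$. So $G$ contributes at most
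\[
\sum_{\ell\ge0}\min\{|G|,n/2^\ell\}\le|G|\Big(3+\log\frac n{|G|}\Big).
\]
This proves the first bound. The second follows because a point in a bucket of $U$ lies in $\Omega(\log n)$ nodes of $U$.
\end{proof}

\subsection{Probing halfspaces}

We build the tree on demand. The algorithm keeps a set $S\subseteq P$, which starts as the set $S_0$ of the first $d+1$ input points. To \emph{open} an inner node is to compute its children. To open a bucket is to add its points to $S$. Initially only the root is open, and all other nodes are \emph{closed}.

\begin{definition}
A node $v$ \emph{blocks} a closed halfspace $h$ if no region on the path from the root to $v$ is contained in $h$. We call $h$ \emph{confirmed} if every node that blocks it is open.
\end{definition}

A confirmed halfspace stays confirmed. After the root, nodes are opened only by Algorithm~\ref{alg:probe}.

\begin{algorithm}[h]
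\caption{Probe$(h)$}\label{alg:probe}
\begin{algorithmic}[1]
\REQUIRE $h=\{z: u\cdot z\le\tau\}$ contains $S$.
\IF{$h$ is confirmed}
\STATE \textbf{return} true
\ENDIF
\STATE $F\gets$ the closed nodes that block $h$ and have an open parent
\STATE $z^*\gets$ the point in the regions of $F$ that maximises $(u\cdot z,z_1,\dots,z_d)$ lexicographically
\STATE open a node of $F$ whose region contains $z^*$
\STATE \textbf{return} false
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:probe}
If a confirmed halfspace contains $S$, it contains $P$. Every open node belongs to $U$.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq h$ and $p\in P\setminus h$. All nodes that hold $p$ block $h$, and the bucket of $p$ is closed. So $h$ is not confirmed. Moreover, the highest closed node that holds $p$ belongs to $F$.

Now consider a probe that returns false. The set $F$ is nonempty and its regions are compact, so $z^*$ exists. These regions are not contained in $h$, so $z^*\notin h$. Every point of $P$ lies in $h$ or in a region of $F$. Hence no point of $P$ is larger than $z^*$ in the lexicographic order used. A point of $\CH(P)\setminus\ch(P)$ is a proper convex combination of vertices, so it is strictly smaller than one of them. Thus $z^*\notin\CH(P)\setminus\ch(P)$, and the opened region is not safe. The ancestors of the node are already open, so the claim follows by induction.
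\end{proof}

To implement probes we use two classical tools. By quantifier elimination, a fixed first-order formula over the reals is equivalent to a fixed Boolean combination of polynomial sign conditions in its free variables~\cite{BPR}. In fixed dimension, $N$ hyperplanes can be preprocessed in $N^{O(1)}$ time so that the face of their arrangement containing a query point is found in $O(\log N)$ time~\cite{DL}.

\begin{lemma}\label{lem:implement}
For sufficiently small $\varepsilon$, any sequence of $j$ probes and confirmation tests takes $O(n+\Ent_D(P)+j\log n)$ time. At most $m$ probes return false, and $|S|\log n=O(n+\Ent_D(P))$ throughout.
\end{lemma}

\begin{proof}
Whether $h$ is confirmed depends only on which of the at most $m$ regions computed so far it contains. By quantifier elimination, containment of one region is decided by the signs of $O(1)$ polynomials of bounded degree in $(u,\tau)$. Their coefficients are computed from those of the region in constant time. After linearisation, these polynomials are $O(m)$ hyperplanes in a fixed dimension. We preprocess them for point location and store the answer with each face. A confirmation test then takes $O(\log n)$ time.

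A probe that returns false opens a node, which happens at most $m$ times. We find that node by brute force, since comparing the lexicographic maxima of two regions is again a fixed first-order formula. We then rebuild the point location structure. This costs $m^{O(1)}$ in total, with an exponent independent of $\varepsilon$, so it is $O(n)$ for small $\varepsilon$. Opening $v$ takes $O(|Q_v|)$ time. Lemmas~\ref{lem:cost} and~\ref{lem:probe} bound the sum of these times, and they bound $|S|\log n$.
\end{proof}

\subsection{Constructing the hull}

We prove Theorem~\ref{thm:upper}. By Lemma~\ref{lem:implement}, we can afford $O(\log n)$ time per point of $S$. By Lemma~\ref{lem:probe} and general position, a facet of $\CH(S)$ whose halfspace is confirmed is a facet of $\CH(P)$.

\paragraph{Two dimensions.}
Maintain $\CH(S)$ under insertions in $O(\log n)$ time each~\cite{Pre}. While it has an unmarked edge, probe the halfplane of that edge, and mark the edge if the answer is true. When all edges are marked, $\CH(S)=\CH(P)$. An insertion creates at most two edges, so there are $O(|S|+m)$ probes. The total time is $O(n+\Ent_D(P))$.

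\paragraph{Three dimensions.}
An insertion may now create many facets, so we do not maintain $\CH(S)$. We first open almost everything that is needed by sampling. We then compute one static hull and repair it.

Call a facet $f$ of $\CH(P)$ \emph{exposed} if its corners are in $S$ and its halfspace is confirmed. Say that $f$ \emph{needs} the nodes that block its halfspace, and the buckets that hold its corners outside $S_0$. This relation depends only on the input array, and $f$ is exposed exactly when all nodes that it needs are open.

Let $o$ be the centroid of $S_0$. We use two operations, each of which returns an exposed facet.
\begin{itemize}
\item A \emph{shot} towards $p\ne o$ finds a facet through which the ray from $o$ via $p$ leaves $\CH(P)$.
\item A \emph{wrap} takes an exposed facet and one of its edges, and finds the other facet at that edge.
\end{itemize}
To perform either operation, answer the same question for $\CH(S)$, probe the halfspace of the answer, and repeat until the probe returns true.

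To answer these questions for $\CH(S)$, we store Dobkin--Kirkpatrick hierarchies~\cite{DK} of $\CH(S_0\cup Q)$ and of its polar about $o$, for $Q=\emptyset$ and for the point set $Q$ of each open bucket. Building them takes $O(|S|\log n)$ time in total~\cite{PH,DK}. A wrap takes $O(\log n)$ time per polytope, as in~\cite{Chan}. A shot asks for a vertex that maximises $(p-o)\cdot y$ over the intersection of the polars, with ties broken lexicographically. Eppstein~\cite{Epp} solves a linear program over the intersection of $j$ such preprocessed polytopes in expected time $O(j\log j\log n+\sqrt j\log j\log^3n)$. So each attempt takes $O(m\log^4n)$ expected time, and at most $m$ attempts fail during the whole run.

The algorithm has three steps.
\begin{enumerate}
\item Make one arbitrary shot. Draw $\lceil\sqrt n\rceil$ points of $P$ independently and uniformly. Shoot towards each drawn point $p\neq o$. If $p$ is a corner of the returned facet, wrap around $p$ until all facets at $p$ are exposed.
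\item Compute $\CH(S)$, and keep the facets whose halfspaces are confirmed. These are exactly the exposed facets.
\item While some edge has only one known facet, wrap across it.
\end{enumerate}
At least one facet is known after Step~2, and the adjacency graph of the facets is connected. So Step~3 completes the hull.

There are fewer than $6n$ vertex--facet incidences, so Step~1 makes $O(\sqrt n)$ operations in expectation. Step~2 takes $O(|S|\log n)$ time. Step~3 makes one wrap for each facet that was not exposed after Step~1, and we bound their number.

Suppose that $j_v$ facets need the node $v$. By Euler's formula, they have at least $j_v/2$ distinct corners. If one of these corners $p$ is drawn, the ray towards $p$ leaves $\CH(P)$ at $p$. Then all facets at $p$ are exposed in Step~1, and so $v$ is open. Hence $v$ is closed after Step~1 with probability at most $\exp(-j_v/(2\sqrt n))$. The expected number of unexposed facets is therefore at most
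\[
\sum_v j_v\exp\big(-j_v/(2\sqrt n)\big)\le m\sqrt n.
\]
Apart from their probes, all shots and wraps take $O(m^2\sqrt n\log^4n)$ expected time, which is $O(n)$ for $\varepsilon<1/4$. They make $O(m\sqrt n)$ probes in expectation. Keeping track of the known facets takes $O(k\log n)$ time. The total expected time is $O(n+\Ent_D(P))$.

\paragraph{Higher dimensions.}
Let $r_1$ be the constant of Lemma~\ref{lem:split} for degree $1$, and put $\delta=1/\log(2r_1)$. Both depend only on $d$. When a bucket with point set $Q$ is opened, split it recursively with degree $1$ until the classes have fewer than $2r_1$ points. This takes $O(|Q|\log n)$ time.

To maximise $u\cdot z$ over $Q$, search this secondary tree best-first. That is, always expand the node whose region has the largest maximum, and stop when an individual point is best. Let $\tau$ be the optimum. The region of an expanded inner node is not contained in the $1$-cell $\{u\cdot z<\tau\}$. It meets this cell, since the node holds more than $d$ points. So the cell cuts the node. By the argument of Observation~\ref{obs:cut}, the number of expanded inner nodes is at most $\sum_\ell\min\{r_1^\ell,n/2^\ell\}=O(n^{1-\delta})$. We can thus maximise over $S$ in $O(mn^{1-\delta}\log n)$ time.

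Start with $V=S_0$, and maintain $\CH(V)$ by brute force. Take an unmarked facet of $\CH(V)$, with outer normal $u$. Find a point $s\in S$ that maximises $u\cdot s$, probe $\{z:u\cdot z\le u\cdot s\}$, and repeat until the probe returns true. Then $s$ is a maximiser over $P$, so $s\in\ch(P)$ by general position. If $s$ lies beyond the facet, add it to $V$. Otherwise the facet belongs to $\CH(P)$, and we mark it. When all facets are marked, $\CH(V)=\CH(P)$.

There are $O(k^d+m)$ maximisations and probes. Maintaining $\CH(V)$ takes $k^{O(1)}$ time, with an exponent that depends only on $d$. Take $\varepsilon\le\delta/4$, and take $\gamma$ small in terms of $d$. For $k\le n^\gamma$, the maximisations and the maintenance then take $O(n)$ time. This completes the proof of Theorem~\ref{thm:upper}.\qed

\subsection{Assigning witnesses}

\begin{lemma}\label{lem:assign}
Suppose that $d\le3$ or $k\le n^\gamma$. Given the hull list, a witness list can be computed deterministically in $O(n+\Ent_1(P))$ time.
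\end{lemma}

\begin{proof}
Triangulate $\CH(P)$ by joining one vertex to all facets that avoid it. For a query point, we can find a simplex containing it, or learn that it lies outside the hull, in $O(\log n)$ time. For $d\le3$, central projection from the chosen vertex reduces this to point location in dimension $d-1$, with $O(k\log k)$ preprocessing~\cite{Kir}. For $d\ge4$, we use the arrangement of all hyperplanes spanned by $\ch(P)$. Its preprocessing takes $k^{O(1)}=O(n)$ time, after decreasing $\gamma$ if necessary.

Explore the partition tree of degree $1$ from the top, first opening the root. The other regions are polytopes with $O(1)$ corners. At a node $v$, locate these corners. If they all lie in $\CH(P)$, their simplices supply $O(1)$ hull vertices whose convex hull contains $Q_v$. By Carath\'eodory's theorem and general position, every internal point of $Q_v$ has a witness among these vertices, and we find it in constant time. Otherwise the region is not safe. We then compute and visit the children of $v$ or, if $v$ is a bucket, locate each of its points. Only nodes of $U$ are treated in this second way, so Lemma~\ref{lem:cost} gives the bound.
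\end{proof}

\section{Establishing universal optimality}

We now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All constructions in Section~\ref{sec:upper} are effective in $D$, so a program for $A_D$ can be generated in time that depends only on $d$ and $D$. Let $A^*$ generate and run $A_1,A_2,\dots$ in an interleaved fashion, in separate memory. Step $j$ goes to $A_D$ when $2^{D-1}$ is the largest power of two dividing $j$. The algorithm $A^*$ returns the first output produced, which is correct because every $A_D$ is.

Each $A_D$ receives a $2^{-D}$ share of the steps. By Theorem~\ref{thm:upper}, for every $D$ there is thus a constant $C_D$ with $\universal(A^*,P)\le C_D(n+\Ent_D(P))$. Given a class $\cC=\cA(D,c)$, use this bound for the degree $D_\cC$ and apply Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Run $A_1$ and then apply Lemma~\ref{lem:assign}. This takes $O(n+\Ent_1(P))$ time, which matches Theorem~\ref{thm:lower} for $\cW$.
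\end{proof}

It remains to show that higher degrees help.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Put $q=D_\cC+1$ and $s=\lceil\sqrt n\rceil$, and let $a_j=(j,j^q)$ for $0\le j\le s+1$. Let $K$ be the polygon bounded below by the tangents to $y=x^q$ at these points, and above by the segment $a_0a_{s+1}$. It has $s+3$ vertices. Its interior contains the open $q$-cell
\[
\Delta=\{(x,y): x>0,\ y>x^q,\ y<(s+1)^{q-1}x\}.
\]
The points $a_1,\dots,a_s$ lie on the boundaries of both $K$ and $\Delta$.

Place a disc of radius $\eta<1/2$ around each of $a_1,\dots,a_s$. We claim that, for small $\eta$, no nonzero polynomial of degree less than $q$ has zeros in $q^2$ of the discs. Otherwise, normalise the coefficients and let $\eta\to0$. A subsequence converges to a nonzero polynomial $f$ of degree less than $q$ that vanishes at $q^2$ of the $a_j$. Substituting $y=x^q$ sends distinct monomials of $f$ to distinct powers of $x$. So $f(x,x^q)$ is a nonzero polynomial of degree less than $q^2$ with $q^2$ roots, a contradiction.

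Fix such an $\eta$. Let $P_n$ consist of the vertices of $K$ and of $n-s-3$ points of $\Delta$, spread evenly over the discs and in general position. Every disc contains points outside $K$. So if a safe $D_\cC$-cell meets a disc, one of its polynomials takes two different signs on that disc. This polynomial is nonzero and has a zero there. A safe $D_\cC$-cell therefore meets $O(1)$ discs, and every $D_\cC$-admissible set has $O(\sqrt n)$ points. Hence $\Ent_{D_\cC}(P_n)=\Omega(n\log n)$, and Theorem~\ref{thm:lower} gives the lower bound.

The competitor $A$ sets aside the points that lie in $\Delta$, using three tests per point. If exactly $s+3$ points remain, it sorts them lexicographically and compares them with the vertices of $K$. If they agree, the hull is $K$. In all other cases it runs Graham's scan on the whole input. Then $A$ is correct, belongs to $\cA(q,3)$, and takes $O(n+s\log s)=O(n)$ time on every ordering of $P_n$.
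\end{proof}

\begin{remark}
Theorem~\ref{thm:main} needs both the degree and the arity to be bounded. Identify the plane with $\mathbb C$ and write $z_i=I[i]$. With unbounded degree, the test $\prod_{p\in P\setminus\ch(P)}|z_i-p|^2=0$ recognises the internal points of $P$, and the competitor can continue as above. With unbounded arity, $2n$ multilinear tests check that $I\in\bI_P$, by comparing the elementary symmetric polynomials of the $z_i$ with those of $P$. Binary search with the multilinear tests $\prod_{i\in J}(z_i-w)=0$ then finds each hull vertex $w$. In both cases every $P$ has a competitor of cost $O(n+k\log n)$. By the $\Omega(n\log k)$ lower bound~\cite{KS,BO}, no algebraic computation tree achieves this for all $P$.
\end{remark}

We do not settle the case of competitors without witnesses whose tests have bounded \emph{total} degree but unbounded arity, nor that of competitors that are general algebraic computation trees. For $d\ge4$, Theorem~\ref{thm:lower} holds for all point sets, but we match it only when $k\le n^\gamma$.

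\end{document}
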